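\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CA{{\mathcal A}}
\newcommand\CH{{\mathcal H}}
\newcommand\CL{{\mathcal L}}
\newcommand\CO{{\mathcal O}}
\newcommand\CR{{\mathcal R}}
\newcommand\CW{{\mathcal W}}
\newcommand\fR{{\mathfrak R}}
\newcommand\fa{{\mathfrak a}}
\newcommand\tW{{\widetilde W}}
\newcommand\oI{{\overline I}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Span{\operatorname{span}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
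\numberwithin{equation}{subsection}

\begin{document}

\title[Transfer of unitarity]{A short proof of the transfer of unitarity to affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Barbasch and Ciubotaru: if the Hecke
algebra of a type in a reductive $p$-adic group is an extended affine Hecke
algebra, then the equivalence of categories defined by the type matches the
irreducible unitary objects. All positive parameters are allowed, and the
isomorphism of algebras need only respect the involutions. From the theory of
affine Hecke algebras we use nothing beyond the two standard presentations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{}
Borel and Casselman showed that the representations of a reductive $p$-adic
group which are generated by their Iwahori fixed vectors can be recovered from
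the action of the Iwahori--Hecke algebra on these vectors \cite{Bo}. The theory
of types \cite{BK} does the same for other Bernstein components. A unitary
representation obviously yields a unitary module. The converse was proved by
Barbasch and Moy \cite{BM1,BM2} in the Iwahori case for split adjoint groups,
and by Barbasch and Ciubotaru \cite{BC} for types whose Hecke algebra is an
extended affine Hecke algebra with geometric parameters. The proof in \cite{BC}
reduces to graded Hecke algebras, and then uses Lusztig's geometric
classification of their modules and the generalized Springer correspondence.

The purpose of this paper is to prove the theorem of \cite{BC} without any
classification or harmonic analysis on the side of the Hecke algebra. All that
we need to know about this algebra is the following statement, for which we
give an elementary proof. By a \emph{projection} we mean a self-adjoint
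idempotent.

\begin{theorem}\label{t:trace}
Let $\CH$ be an extended affine Hecke algebra with positive parameters
(Definition \ref{d:hecke}). Suppose that $f\in\CH$ has integer trace on every
finite dimensional $\CH$-module. Then there are projections
$p_1,\dots,p_n\in\CH$ and numbers $c_1,\dots,c_n\in\bC$ such that
\[
\tr(f,U)=\sum_{i=1}^n c_i\dim p_iU
\]
for every finite dimensional $\CH$-module $U$.
\end{theorem}

\subsection{}
Let $G$ be the group of rational points of a connected reductive group over a
nonarchimedean local field, and let $(J,\rho)$ be a type in $G$. Denote by
$\fR_\rho(G)$ the category of smooth representations generated by their
$\rho$-isotypic vectors, and by $\CH(G,\rho)$ the Hecke algebra of the type,
with its natural involution (section \ref{sec:5.1}).

\begin{theorem}\label{t:main}
Suppose that $\CH(G,\rho)$ is isomorphic, as a $*$-algebra, to an extended
affine Hecke algebra with positive parameters. Then the equivalence
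$V\mapsto V_\rho=\Hom_J(\rho,V)$ induces a bijection between the irreducible
unitary representations in $\fR_\rho(G)$ and the irreducible unitary
$\CH(G,\rho)$-modules.
\end{theorem}

This contains \cite[Theorem 1.2.1]{BC}. Condition (I) of that theorem implies
our hypothesis (Remark \ref{r:BC}). Conditions (II) and (III) and the
restriction to geometric parameters are not needed. Neither is the Vogan
property, which is the intermediate result of \cite{BC}.

Here is the argument. For a compact open subgroup $K$, Theorem \ref{t:trace}
gives an identity $\dim V^K=\sum c_i\dim p_iV_\rho$, valid for all irreducible
$V$ in $\fR_\rho(G)$. A deformation shows that, for hermitian $V$, the identity
remains true when dimensions are replaced by signatures. If $V_\rho$ is
positive definite, the right hand sides of the two identities agree. So the
signature of $V^K$ is equal to its dimension.

\subsection{}
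This plan is due to Ciubotaru \cite{Ci2}, and has its origins in
\cite{CH,Ci1}. The paper \cite{Ci2} is the closest to ours. It proves Theorem
\ref{t:main} for a larger class of algebras, including twists by a cocycle,
which we do not consider. For vectors fixed by a chamber stabilizer there is
also a geometric proof by Caprace, Lou\'e and Thom, reported in
\cite[\S1.1]{Ci2}. Our contribution is the proof of the two steps, and mainly
of the first.

In \cite{Ci2} the dimension identity is reduced to extensions by a finite
cyclic group. It is then deduced from the basis theorem for the cocenter
\cite{CH} and Solleveld's scaling theorem \cite{So2}; these two results are
thus used already for the algebras of \cite{BC}. Section \ref{sec:3} replaces
all of this by three lemmas. The first iterates the map $x\mapsto(2x+wx)/3$ in
Euclidean space, the second counts walls, and the third compares the growth of
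eigenvalues in a one-parameter family of induced modules. The first two amount
to a weak form of a theorem of He and Nie \cite{HN}. The idea of moving a point
so as to decrease its displacement is theirs, and the use of geodesic segments
to produce cyclic shifts is found in the work of Marquis \cite{Ma}. The weak
form needs nothing about conjugacy in finite Coxeter groups, and the third
lemma makes linear independence in the cocenter unnecessary. Theorem
\ref{t:trace} itself is a variant of the abstract Selberg principle \cite{BB}
and of the duality for the rigid cocenter in \cite{CH}.

The second step, in section \ref{sec:4}, is Vogan's deformation argument
\cite{Vo}, adapted to $p$-adic groups in \cite{BM1,Ci1,Ci2}. We apply it to a
single identity, and obtain the family of forms by linear algebra. In this way
we avoid the hermitian Grothendieck group, the expansion in tempered
characters, the Selberg principle for $G$, and the continuation of intertwining
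operators. The only substantial results quoted are the Langlands classification
for $G$ and Harish-Chandra's basic theorems on tempered representations,
including the finiteness of the discrete series.

\section{Affine Hecke algebras and their two presentations}\label{sec:2}

This section fixes notation and collects standard facts. References are
\cite[Ch.~V, \S3 and Ch.~VI, \S2]{Bou} for alcoves and \cite[\S\S1--3]{Lu},
\cite[\S1]{Op} for Hecke algebras.

\subsection{}\label{sec:2.1}
Let $\Psi=(X,X^\vee,R,R^\vee)$ be a reduced root datum, with positive roots
$R^+$, simple roots $\Pi$ and Weyl group $W$. Let $\Gamma$ be a finite group
acting on $\Psi$, not necessarily faithfully, and preserving $\Pi$. Set
\[
W'=W\rtimes\Gamma,\qquad \tW=X\rtimes W',\qquad E=X\otimes_\bZ\bR .
\]
Fix a $W'$-invariant inner product $(\ ,\ )$ on $E$. The group $\tW$ acts on
$E$ by isometries, and $t_x\in\tW$ denotes the translation by $x\in X$. The
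\emph{walls} are the hyperplanes $\langle\,\cdot\,,\check\alpha\rangle=k$, with
$\alpha\in R$ and $k\in\bZ$. Let $C$ be the alcove on which
$0<\langle\,\cdot\,,\check\alpha\rangle<1$ for all $\alpha\in R^+$, and let
$S\subset\bZ R\rtimes W$ be the set of reflections in the walls of $C$. The
length $\ell(w)$ of $w\in\tW$ is the number of walls separating $C$ from $wC$.

\begin{definition}\label{d:hecke}
Choose real numbers $q_s>0$, $s\in S$, with $q_s=q_{s'}$ whenever $s,s'$ are
conjugate in $\tW$. The \emph{extended affine Hecke algebra} $\CH$ is the
$\bC$-algebra with basis $\{T_w: w\in\tW\}$ and relations
\[
\begin{aligned}
&T_wT_{w'}=T_{ww'}&&\text{if }\ell(ww')=\ell(w)+\ell(w'),\\
&(T_s+1)(T_s-q_s)=0&&\text{for }s\in S.
\end{aligned}
\]
It carries the conjugate linear anti-involution given by $T_w^*=T_{w^{-1}}$.
\end{definition}

Every $T_w$ is invertible. Multiplying by one generator at a time, we see that
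\begin{equation}\label{e:drop}
\ell(ww')<\ell(w)+\ell(w')\ \Longrightarrow\
T_wT_{w'}\in\Span\{T_v:\ell(v)<\ell(w)+\ell(w')\}.
\end{equation}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] A finite dimensional unital $*$-subalgebra of $\CH$ is spanned by
projections.
\item[(ii)] For $x\in X$ and $u\in W'$, the elements $T_{t_x}$ and $T_{t_{ux}}$
are conjugate by a unit of $\CH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\epsilon(h)$ be the coefficient of $T_1$ in $h$. As the $q_s$ are
positive, $\epsilon(h_2^*h_1)$ is a positive definite inner product. Left
multiplication therefore identifies the subalgebra with a $*$-algebra of
operators on a finite dimensional Hilbert space, and the spectral theorem
applies.

(ii) This is clear for $u\in\Gamma$. It remains to treat $u=s=s_\alpha$ with
$\alpha\in\Pi$ and $sx\ne x$. By symmetry we may assume
$\langle x,\check\alpha\rangle<0$, so that $\ell(st_x)=\ell(t_x)-1$. Since
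$\ell(t_{sx})=\ell(t_x)$, we get $T_{t_x}=T_sT_{st_x}$ and
$T_{t_{sx}}=T_{st_x}T_s$.
\end{proof}

\subsection{}\label{sec:2.2}
The Bernstein presentation \cite[\S3]{Lu} provides elements $\theta_x\in\CH$,
$x\in X$, such that $\theta_x\theta_{x'}=\theta_{x+x'}$, and $\theta_x$ is a
positive multiple of $T_{t_x}$ when $x$ is dominant. They span a subalgebra
$\CA\cong\bC[X]$, and $\CH=\bigoplus_{u\in W'}T_u\CA$. We have
$T_\gamma\theta_x=\theta_{\gamma x}T_\gamma$ for $\gamma\in\Gamma$, and for
$s=s_\alpha$, $\alpha\in\Pi$,
\begin{equation}\label{e:bern}
\theta_xT_s-T_s\theta_{sx}\in\Span\{\theta_{x+j\alpha}:j\in\bZ\},
\end{equation}
the left hand side being zero if $sx=x$. By induction on $\ell(u)$,
\begin{equation}\label{e:tri}
\theta_xT_u\in T_u\theta_{u^{-1}x}+\sum_{v\in W',\ \ell(v)<\ell(u)}T_v\CA
\qquad(u\in W').
\end{equation}

\begin{remark}\label{r:BC}
The algebras $\CH'(\Psi,z_0)$, $z_0>1$, attached to types in \cite{BC} are
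defined there by the Bernstein presentation. They are the algebras $\CH$ in
which the $q_s$ have the form $z_0^{2\lambda(\alpha)}$ or
$z_0^{2\lambda^*(\alpha)}$. The involution in \cite[\S2.6]{BC} agrees with ours,
because $\theta_x^*=T_{w_0}\theta_{-w_0x}T_{w_0}^{-1}$, where $w_0$ is the
longest element of $W$; see \cite[\S1]{Op}.
\end{remark}

\subsection{}\label{sec:2.3}
Let $\mu\in X$ be dominant. Its stabilizer in $W'$ is
$W'_\mu=W_\mu\rtimes\Gamma_\mu$, and $W_\mu$ is generated by the $s_\alpha$ with
$\alpha\in\Pi$ and $(\alpha,\mu)=0$. By the relations above,
\[
\CH_\mu=\bigoplus_{u\in W'_\mu}T_u\CA
\]
is a subalgebra in which $\theta_\mu$ is central, and for every $r\in\bR$ the map
\begin{equation}\label{e:twist}
T_u\theta_x\longmapsto e^{r(x,\mu)}\,T_u\theta_x
\end{equation}
is an automorphism of $\CH_\mu$. Choose a set $W^\mu\ni1$ of representatives of
minimal length for $W'/W'_\mu$. Then $\ell(uv)=\ell(u)+\ell(v)$ for $u\in W^\mu$
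and $v\in W'_\mu$, so $\CH=\bigoplus_{u\in W^\mu}T_u\CH_\mu$.

\begin{lemma}\label{l:cent}
The centralizer of $\theta_\mu$ in $\CH$ is $\CH_\mu$.
\end{lemma}

\begin{proof}
Let $h=\sum_{u\notin W'_\mu}T_ua_u$ be nonzero, with $a_u\in\CA$, and take $u$
of maximal length such that $a_u\ne0$. By (\ref{e:tri}), the coefficient of
$T_u$ in $\theta_\mu h-h\theta_\mu$ is
$(\theta_{u^{-1}\mu}-\theta_\mu)a_u\neq0$.
\end{proof}

\section{Integral traces and projections}\label{sec:3}

In this section we prove Theorem \ref{t:trace}. The model is the infinite
dihedral group $\tW=\langle s_0,s_1\rangle$. There $\CH$ is spanned, modulo
commutators, by $1,T_{s_0},T_{s_1}$ and the $\theta_{k\alpha}$, $k\ge1$. The
first three elements are combinations of projections. The others have traces
$z^k+z^{-k}$ on the principal series, so they cannot occur in an element with
integer traces.

\subsection{}\label{sec:3.1}
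Put $m=|W'|$. For $w=t_xu\in\tW$, with $x\in X$ and $u\in W'$, we have
$w^m=t_{\lambda_w}$ for some $\lambda_w\in X$. The vector $\delta_w=\lambda_w/m$
is the orthogonal projection of $x$ onto the space $E^u$ of $u$-fixed vectors.
Since $1-u$ is invertible on $(E^u)^\perp$, the set
\[
E_w=\{a\in E: wa=a+\delta_w\}
\]
is a translate of $E^u$. In particular it is stable under translation by
$\bR\delta_w$.

\begin{definition}
The element $w$ is \emph{aligned} if there is a point $a\in\overline C\cap E_w$
such that every wall through $a$ contains $a+\bR\delta_w$.
\end{definition}

\begin{lemma}\label{l:shift}
Modulo commutators, $\CH$ is spanned by the $T_w$ with $w$ aligned.
\end{lemma}

\begin{proof}
We show by induction on $\ell(w)$ that every $T_w$ lies in this span. Let $u$
be the image of $w$ in $W'$, and consider the affine map
\[
\phi:E\to E,\qquad\phi(x)=\tfrac13(2x+wx).
\]
Its linear part $A=(2+u)/3$ is invertible, and $A^k\to0$ on $(E^u)^\perp$.
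Avoiding countably many hyperplanes, choose $x\in C$ such that no $\phi^k(x)$,
$k\geq0$, lies on a wall, and such that the orthogonal projection $a$ of $x$
onto $E_w$ lies only on walls which contain $E_w$.

Choose $g_k\in\tW$ with $\phi^k(x)\in g_kC$ and $g_0=1$, and put
$w_k=g_k^{-1}wg_k$. Then
\[
w_k=yy',\quad w_{k+1}=y'y,\qquad\text{where }
y=g_k^{-1}g_{k+1},\quad y'=g_{k+1}^{-1}wg_k .
\]
The point $\phi^{k+1}(x)$ lies on the segment from $\phi^k(x)$ to $w\phi^k(x)$.
Counting the walls which cross this segment gives $\ell(w_k)=\ell(y)+\ell(y')$.
So $T_{w_k}=T_yT_{y'}$ is congruent to $T_{y'}T_y$ modulo commutators. If
$\ell(w_{k+1})=\ell(w_k)$, the latter product is $T_{w_{k+1}}$. If the length
drops for some $k$, then (\ref{e:drop}), applied at the first such $k$, lets us
conclude by induction. We may therefore assume that $T_w$ is congruent to
$T_{w_k}$ for all $k$.

Now $\phi^k(x)=a+\frac k3\delta_w+A^k(x-a)$, and hence
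\[
w^{-k}\phi^{3k}(x)=a+u^{-k}A^{3k}(x-a)\longrightarrow a .
\]
The point on the left lies in the alcove $gC$, where $g=w^{-k}g_{3k}$. The walls
are locally finite, so $a\in g\overline C$ when $k$ is large. The point $g^{-1}a$
then shows that $g^{-1}wg=w_{3k}$ is aligned.
\end{proof}

\subsection{}\label{sec:3.2}
Fix a set $\Lambda$ of dominant representatives for the $W'$-orbits in
$X\setminus\{0\}$.

\begin{definition}
Let $\lambda\in\Lambda$. An element $b\in\CH$ has \emph{slope} $\lambda$ if it
commutes with $\theta_\lambda$, and $b^m\theta_{-\lambda}$ is annihilated by a
nonzero polynomial with complex coefficients.
\end{definition}

\begin{lemma}\label{l:aligned}
Let $w$ be aligned. If $\lambda_w=0$, then $T_w$ is a linear combination of
projections. If $\lambda_w\ne0$, then $T_w$ is conjugate, by a unit of $\CH$, to
an element of slope $\lambda$ for some $\lambda\in\Lambda$.
\end{lemma}

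\begin{proof}
Let $a$ be as in the definition, and write $\delta=\delta_w$. Let $\CW$ be the
finite set of walls through $a$. The set $w\CW$ of walls through $a+\delta$
contains $\CW$, so $w\CW=\CW$. Thus $\CW$ is the set of walls through
$w^ja=a+j\delta$ for every $j\in\bZ$.

The reflections in these walls generate a finite group $W_a$, which fixes
$a+\bR\delta$ pointwise, is normalized by $w$, and commutes with
$t_{\lambda_w}$. It permutes the components of $E\setminus\bigcup\CW$ simply
transitively. Let $D$ be the component containing $C$. Since $a\in\overline C$,
the reflections in the walls of $D$ form a subset $S_a\subset S$ generating
$W_a$. Hence $\CH^a=\Span\{T_v:v\in W_a\}$ is a finite dimensional
$*$-subalgebra.

Write $w=v_0y$ with $v_0\in W_a$ and $yD=D$. Then $yS_ay^{-1}=S_a$. Also
$y^m\in W_at_{\lambda_w}$ and $t_{\lambda_w}D=D$, so $y^m=t_{\lambda_w}$. Let
$v\in W_a$ and $j\ge0$. The closure of $vy^jC$ contains $a+j\delta$. So a wall
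outside $\CW$ separates $C$ from $vy^jC$ exactly when it separates $a$ from
$a+j\delta$, while a wall in $\CW$ does so exactly when it separates $D$ from
$vD$. The segment $[a,a+j\delta]$ consists of $j$ images of $[a,a+\delta]$ under
powers of $w$. Therefore
\[
\ell(vy^j)=\ell(v)+j\,\ell(y).
\]
It follows that
\[
T_w=T_{v_0}T_y,\qquad T_y^m=T_{t_{\lambda_w}},\qquad
T_yT_s=T_{ys}=T_{ysy^{-1}}T_y\quad(s\in S_a).
\]
So $T_y$ normalizes $\CH^a$, and $T_{t_{\lambda_w}}$ centralizes it.
Consequently $T_w$ commutes with $T_{t_{\lambda_w}}$, and
$T_w^mT_{t_{\lambda_w}}^{-1}$ lies in the finite dimensional algebra $\CH^a$.

If $\lambda_w\ne0$, let $\lambda\in\Lambda$ represent its orbit. By Lemma
\ref{l:basic}(ii), some unit conjugates $T_{t_{\lambda_w}}$ to a positive
multiple of $\theta_\lambda$. This unit conjugates $T_w$ to an element of slope
$\lambda$. If $\lambda_w=0$, then $y^m=1$ and $\ell(y)=0$, so $T_y^*=T_y^{-1}$.
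Then $\sum_{j=0}^{m-1}\CH^aT_y^j$ is a finite dimensional $*$-subalgebra
containing $T_w$, and Lemma \ref{l:basic}(i) applies.
\end{proof}

\subsection{}\label{sec:3.3}
Let $\mu\in\Lambda$, and let $U$ be a finite dimensional $\CH$-module. For
$r\in\bR$, let $U_r$ be the restriction of $U$ to $\CH_\mu$, twisted by
(\ref{e:twist}). Put
\[
Y_r=\CH\otimes_{\CH_\mu}U_r=\bigoplus_{u\in W^\mu}T_u\otimes U .
\]
Each element of $\CH$ acts on this fixed vector space by an operator depending
continuously on $r$.

\begin{lemma}\label{l:limit}
Let $b$ have slope $\lambda\in\Lambda$, with $|\lambda|\le|\mu|$. Then
\[
\lim_{r\to+\infty}e^{-r|\mu|^2/m}\tr(b,Y_r)=
\begin{cases}\tr(b,U)&\text{if }\lambda=\mu,\\ 0&\text{if }\lambda\ne\mu.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of roots of a nonzero polynomial annihilating
$b^m\theta_{-\lambda}$. Commuting operators can be triangularized together. So,
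in any finite dimensional module over $\bC[b,\theta_{\pm\lambda}]$,
\begin{equation}\label{e:eig}
\text{each eigenvalue $\beta$ of $b$ satisfies }
\beta^m\in Z\cdot\{\text{eigenvalues of }\theta_\lambda\}.
\end{equation}
Order $W^\mu$ by length. By (\ref{e:tri}), $\theta_\lambda$ acts on $Y_r$ by a
block triangular matrix, whose diagonal block at $u$ is
$e^{r(\lambda,u\mu)}\,\theta_{u^{-1}\lambda}|_U$. By the Cauchy--Schwarz
inequality, $(\lambda,u\mu)<|\mu|^2$ unless $\lambda=u\mu$, that is, unless
$\lambda=\mu$ and $u=1$. Together with (\ref{e:eig}), this proves the lemma when
$\lambda\ne\mu$.

Suppose $\lambda=\mu$. Then $b\in\CH_\mu$ by Lemma \ref{l:cent}, so $b$ preserves
$U_r=1\otimes U$. By the same estimate, the quotient $Y_r/U_r$ contributes $0$ to
the limit. On $U_r$, (\ref{e:eig}) shows that the eigenvalues of
$e^{-r|\mu|^2/m}b$ lie in a finite set independent of $r$. The trace of this
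operator is continuous in $r$, hence constant, and at $r=0$ it is $\tr(b,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trace}]
By Lemmas \ref{l:shift} and \ref{l:aligned}, $f$ has the same trace on all finite
dimensional modules as a finite sum
\[
\sum_i c_ip_i+\sum_{\lambda\in\Lambda_0}f_\lambda ,
\]
where the $p_i$ are projections, $\Lambda_0\subset\Lambda$, and $f_\lambda$ is a
linear combination of elements of slope $\lambda$. Choose such a sum with
$\Lambda_0$ as small as possible. Suppose $\Lambda_0\neq\emptyset$, and take
$\mu\in\Lambda_0$ of maximal norm. For any finite dimensional module $U$, form the
family $Y_r$. The traces of $f$ and of the $p_i$ on $Y_r$ are continuous and
integer valued, so they do not depend on $r$. By Lemma \ref{l:limit},
\[
\tr(f_\mu,U)=\lim_{r\to+\infty}e^{-r|\mu|^2/m}\,
\tr\Bigl(f-\sum_ic_ip_i,\ Y_r\Bigr)=0 .
\]
Thus $f_\mu$ can be deleted from the sum, a contradiction. Hence
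$\Lambda_0=\emptyset$.
\end{proof}

\section{Signature identities}\label{sec:4}

This section is independent of sections \ref{sec:2} and \ref{sec:3}. Let
$\CH(G)$ be the convolution algebra of locally constant, compactly supported
functions on $G$, with $f^*(g)=\overline{f(g^{-1})}$. Let $\fR$ be a product of
finitely many Bernstein components of the category of smooth representations.
Hermitian forms are allowed to be degenerate. For such a form $B$ on a finite
dimensional space, $\sgn B\in\bZ$ is the number of positive squares minus the
number of negative squares. A form on a module over a $*$-algebra is
\emph{invariant} if $B(hv,v')=B(v,h^*v')$. A module is \emph{hermitian}, resp.\
\emph{unitary}, if it has a nondegenerate, resp.\ positive definite, invariant
hermitian form.

\subsection{}\label{sec:4.1}
Fix a minimal parabolic subgroup $P_0=M_0N_0$. For a standard Levi subgroup $M$,
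let $\fa_M^*\subset\fa_{M_0}^*$ be the real vector space parametrizing the
positive unramified characters $\chi_\nu$ of $M$. Give $\fa_{M_0}^*$ a Euclidean
norm invariant under the Weyl group. A \emph{Langlands datum} $(P,\sigma,\nu)$
consists of a standard parabolic subgroup $P=MN$, the class of an irreducible
tempered (hence unitary) representation $\sigma$ of $M$, and an element
$\nu\in\fa_M^*$ which is strictly dominant for $P$. Let $I(P,\sigma,\nu)$ be the
representation obtained from $\sigma\otimes\chi_\nu$ by normalized induction. It
has finite length. Its composition factors lie in a single Bernstein component,
which does not depend on $\nu$.

\begin{theorem}[Langlands classification]\label{t:langlands}
\begin{enumerate}
\item[(i)] $I(P,\sigma,\nu)$ has a unique maximal proper subrepresentation, with
quotient denoted $\oI(P,\sigma,\nu)$. Every irreducible representation of $G$ is
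isomorphic to $\oI(P,\sigma,\nu)$ for a unique Langlands datum.
\item[(ii)] If $\oI(P',\sigma',\nu')$ is a composition factor of this maximal
subrepresentation, then $\|\nu'\|<\|\nu\|$. In particular $\oI(P,\sigma,\nu)$
occurs only once in $I(P,\sigma,\nu)$.
\item[(iii)] $\oI(P,\sigma,\nu)$ is hermitian if and only if some $w\in N_G(M)$
satisfies $w\sigma\cong\sigma$ and $w\nu=-\nu$.
\end{enumerate}
\end{theorem}

See \cite{Si} and \cite[XI.2]{BW} for (i) and (ii), also \cite{BJ} for
multiplicity one, and \cite[\S5]{BM1} or \cite[\S2.3]{Ci1} for (iii). Part (ii)
is usually stated by saying that $\nu-\nu'$ is a nonzero combination of simple
roots with nonnegative coefficients. This implies the inequality of norms, as
$\nu'$ is dominant.

The next lemma supplies the quantity on which we induct; compare
\cite[Lemma 2.12]{So1} and \cite[Lemma 3.2]{Ci2}. Write the cuspidal support of
$\sigma$ as a unitary supercuspidal representation twisted by $\chi_\eta$, and
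for $V=\oI(P,\sigma,\nu)$ set $d(V)=\|\eta\|$. This does not depend on $\nu$.

\begin{lemma}\label{l:d}
The function $d$ takes finitely many values on the irreducible representations
in $\fR$. If $V'$ is a composition factor of the kernel of
$I(P,\sigma,\nu)\to V=\oI(P,\sigma,\nu)$, then $d(V')>d(V)$.
\end{lemma}

\begin{proof}
The representation $\sigma$ is a summand of one induced from a discrete series
representation of a standard Levi subgroup \cite[III.4.1]{Wa}. For $V$ in $\fR$,
the latter lies in one of finitely many Bernstein components. So there are
finitely many possibilities for it, up to unitary unramified twists
\cite[VIII.1.2]{Wa}. These twists do not change $\|\eta\|$, which proves the first
claim.

Since $\sigma$ has unitary central character, $\eta$ is orthogonal to $\fa_M^*$.
The representations $V$ and $V'=\oI(P',\sigma',\nu')$ have the same cuspidal
support, so $d(V)^2+\|\nu\|^2=d(V')^2+\|\nu'\|^2$. Now use Theorem
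\ref{t:langlands}(ii).
\end{proof}

\subsection{}\label{sec:4.2}
We need two facts from linear algebra, both going back to \cite[\S3]{Vo}. Let
$\CR$ be a unital $*$-algebra. Fix finitely many projections $p_i\in\CR$ and
numbers $c_i\in\bC$. For a finite dimensional $\CR$-module $U$ with an invariant
hermitian form $B$, put
\[
\Sigma(U,B)=\sum_ic_i\sgn(B|_{p_iU}).
\]
We call $U$ \emph{null} if $\Sigma(U,B)=0$ for every invariant hermitian form $B$.

\begin{lemma}\label{l:null}
If all composition factors of $U$ are null, then $U$ is null.
\end{lemma}

\begin{proof}
We use induction on the length of $U$. Dividing by the radical, we may assume
that $B$ is nondegenerate and $U\ne0$. Let $N$ be a simple submodule. If
$B|_N\neq0$, then $U=N\oplus N^\perp$, and $\Sigma$ is additive. If $B|_N=0$, then
$p_iN$ is an isotropic subspace of the nondegenerate space $p_iU$, and its
orthogonal there is $p_i(N^\perp)$. Hence $\Sigma(U,B)=\Sigma(N^\perp/N,B)$.
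\end{proof}

\begin{lemma}\label{l:jantzen}
For real $t$ near $t_0$, let $U_t$ be $\CR$-module structures on a fixed finite
dimensional space $U$, and let $B_t$ be invariant hermitian forms on $U_t$, both
real analytic in $t$. If all composition factors of the radical of $B_{t_0}$ are
null, then $\Sigma(U_t,B_t)$ is constant near $t_0$.
\end{lemma}

\begin{proof}
Let $\CO$ be the discrete valuation ring of germs at $t_0$ of complex valued
analytic functions, with uniformizer $\varpi=t-t_0$. The family makes
$\CL=U\otimes\CO$ an $\CR$-module with an $\CO$-valued invariant hermitian form
$B$. For $k\ge0$ put
\[
\CL^k=\{v\in\CL: B(v,\CL)\subset\varpi^k\CO\},\qquad U^k=\{v(t_0):v\in\CL^k\}.
\]
Then $U^k$ is a submodule of $U_{t_0}$, and the value of $\varpi^{-k}B$ at $t_0$
defines an invariant hermitian form $B^k$ on it. We have
$(U^0,B^0)=(U_{t_0},B_{t_0})$, and for $k\geq1$ the module $U^k$ is contained in
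the radical of $B_{t_0}$.

Let $p$ be one of the $p_i$. The decomposition $\CL=p\CL\oplus(1-p)\CL$ is
orthogonal. Each summand has an orthogonal $\CO$-basis, obtained by repeatedly
splitting off a vector $v$ for which $B(v,v)$ has minimal valuation. Let $\{v_j\}$
be such a basis of $p\CL$, and let $k_j\le\infty$ be the valuation of
$B(v_j,v_j)$. Then $pU^k$ has basis $\{v_j(t_0):k_j\ge k\}$. In this basis $B^k$
is diagonal, and its nonzero entries are the leading coefficients of the
$B(v_j,v_j)$ with $k_j=k$. So, for $t\ne t_0$ close to $t_0$,
\[
\sgn(B_t|_{pU_t})=\sum_{k\ge0}\varepsilon^k\sgn(B^k|_{pU^k}),
\]
where $\varepsilon=\pm1$ is the sign of $t-t_0$, and almost all terms vanish.
Therefore $\Sigma(U_t,B_t)=\sum_k\varepsilon^k\,\Sigma(U^k,B^k)$. The terms with
$k\ge1$ are zero by Lemma \ref{l:null}.
\end{proof}

\subsection{}\label{sec:4.3}
Let $e\in\CH(G)$ be a projection such that $eV\ne0$ for all irreducible $V$ in
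$\fR$. An example is the normalized characteristic function $e_K$ of a
sufficiently small compact open subgroup $K$. For $V$ of finite length in $\fR$,
the space $eV$ is finite dimensional, and $V'\mapsto eV'$ is a bijection from the
subrepresentations of $V$ to the $e\CH(G)e$-submodules of $eV$, with inverse
$U\mapsto\CH(G)U$. An irreducible representation with $eV\neq0$ is determined by
the module $eV$, and $V\mapsto eV$ commutes with taking hermitian duals. Hence an
irreducible $V$ in $\fR$ is hermitian if and only if $eV$ is. By Schur's lemma, a
nonzero invariant hermitian form on either is unique up to a real factor.

\begin{proposition}\label{p:sig}
Let $p_i\in\CH(G)$ be finitely many projections, and let $c_i\in\bC$. Suppose
that
\[
\sum_ic_i\dim p_iV=0
\]
for every irreducible $V$ in $\fR$. Then
\[
\sum_ic_i\sgn(B|_{p_iV})=0
\]
for every irreducible $V$ in $\fR$ and every invariant hermitian form $B$ on $V$.
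\end{proposition}

\begin{proof}
Fix a compact open subgroup $K_0$ with $G=P_0K_0$. Choose an open subgroup
$K\subset K_0$ so small that $e_K$ is as above and all $p_i$ lie in
$\CR=e_K\CH(G)e_K$. We must show that the $\CR$-module $V^K$ is null for every
irreducible $V$ in $\fR$. If $V$ is unitary this is the hypothesis, since every
invariant hermitian form on $V^K$ is then definite or zero.

Suppose there is a counterexample. By Lemma \ref{l:d} we can choose one,
$V=\oI(P,\sigma,\nu)$, with $d(V)$ maximal. It is hermitian, because $V^K$ carries
a nonzero form. For $t\in\bR$, let $U_t$ be the module of $K$-fixed vectors in the
representation induced from $\sigma\otimes\chi_{t\nu}$. Restriction of functions
to $K_0$ realizes all $U_t$ on one finite dimensional space, with an action of
$\CR$ that is analytic in $t$.

For $t>0$, the quotient $\oI(P,\sigma,t\nu)$ is hermitian by Theorem
\ref{t:langlands}(iii), so $U_t$ has a nonzero invariant hermitian form.
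Invariance is a system of real linear equations in $(\dim U_t)^2$ unknowns, with
coefficients analytic in $t$. Its minors of size $(\dim U_t)^2$ vanish for $t>0$,
hence identically. So the system has a nonzero solution $B_t$ over the integral
domain of real analytic functions on $\bR$. After dividing by a real polynomial,
we may assume that $B_t\ne0$ for all $t\in[0,1]$.

For $0<t\le1$, the radical of $B_t$ is a proper submodule, so it lies in the
kernel of $U_t\to\oI(P,\sigma,t\nu)^K$. Its composition factors are null, by Lemma
\ref{l:d} and the maximality of $d(V)$. For $t=0$ the induced representation is
unitary, so all composition factors of $U_0$ are null. By Lemma \ref{l:jantzen},
$\Sigma(U_t,B_t)$ is constant on $[0,1]$, and by Lemma \ref{l:null} it vanishes at
$0$. Thus $\Sigma(U_1,B_1)=0$.

Let $Q\neq0$ be the quotient of $U_1$ by the radical of $B_1$. It has $V^K$ as a
quotient. Both $Q$ and $V^K$ are isomorphic to their hermitian duals, so $Q$ also
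contains a copy of $V^K$. By Theorem \ref{t:langlands}(ii), this copy is not
contained in the unique maximal submodule of $Q$. Hence $Q\cong V^K$. So $\Sigma$
vanishes for one nonzero form on $V^K$, and therefore for all of them. This is a
contradiction.
\end{proof}

\section{Types and unitary equivalences}\label{sec:5}

\subsection{}\label{sec:5.1}
We recall the formal properties of types from \cite[\S\S2--4]{BK} and
\cite[\S4]{BHK}. Let $\rho$ be an irreducible smooth representation of a compact
open subgroup $J$, on a space $E_\rho$ with a fixed invariant inner product. The
algebra $\CH(G,\rho)$ consists of the compactly supported functions
$f:G\to\End(E_\rho^\vee)$ with $f(jgj')=\rho^\vee(j)f(g)\rho^\vee(j')$ for
$j,j'\in J$. Its involution is $f^*(g)=f(g^{-1})^*$. The pair $(J,\rho)$ is a
\emph{type} if $\fR=\fR_\rho(G)$ is closed under subquotients. In that case $\fR$
is a product of finitely many Bernstein components, and $V\mapsto V_\rho$ is an
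equivalence from $\fR$ to the category of $\CH(G,\rho)$-modules.

Let $e_\rho\in\CH(G)$ be the projection onto $\rho$-isotypic vectors. There is a
$*$-isomorphism $e_\rho\CH(G)e_\rho\cong\CH(G,\rho)\otimes\End(E_\rho)$, under
which $e_\rho V\cong V_\rho\otimes E_\rho$. A projection of rank one in
$\End(E_\rho)$ therefore gives a projection $e\in\CH(G)$ such that
\begin{equation}\label{e:corner}
e\CH(G)e\cong\CH(G,\rho)\ \text{ as $*$-algebras},\qquad eV\cong V_\rho .
\end{equation}
Every $V$ in $\fR$ is generated by $eV$.

\subsection{}\label{sec:5.2}
We can now put the two steps together.

\begin{proof}[Proof of Theorem \ref{t:main}]
By (\ref{e:corner}) and the hypothesis, we may identify the $*$-algebra
$e\CH(G)e$ with an extended affine Hecke algebra $\CH$.

Let $K$ be a compact open subgroup of $G$. Apply the Bernstein decomposition to
the left module $\CH(G)$. Its summand in $\fR$ is generated by the image of $e$,
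and the complementary summand annihilates every representation in $\fR$. So $e_K$
acts on all these representations as one finite sum $\sum_ja_jeb_j$, with
$a_j,b_j\in\CH(G)$. Put $f=\sum_jeb_ja_je\in\CH$. Then
\[
\tr(f,eV)=\tr(e_K,V)=\dim V^K
\]
for every irreducible $V$ in $\fR$. Every simple $\CH$-module is of the form $eV$,
so $f$ has integer trace on all finite dimensional modules. Theorem \ref{t:trace}
gives projections $p_i\in\CH\subset\CH(G)$ and numbers $c_i$ such that
\begin{equation}\label{e:dim}
\dim V^K=\sum_ic_i\dim p_iV\qquad\text{for all irreducible $V$ in $\fR$.}
\end{equation}

Now let $V$ be irreducible in $\fR$. If $V$ is unitary, then so is $eV$.
Conversely, suppose that $eV$ is unitary. By section \ref{sec:4.3}, $V$ has a
nondegenerate invariant hermitian form $B$. Its restriction to $eV$ is
nondegenerate, so after a change of sign it is positive definite. Apply
Proposition \ref{p:sig} to the identity (\ref{e:dim}), which involves the
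projections $e_K$ and $p_i$. Since $p_iV\subset eV$, we find
\[
\sgn(B|_{V^K})=\sum_ic_i\sgn(B|_{p_iV})=\sum_ic_i\dim p_iV=\dim V^K .
\]
Thus $B$ is positive definite on $V^K$. This holds for every $K$, and $V$ is the
union of the $V^K$. Hence $V$ is unitary.
\end{proof}

\subsection{}
Applying the theorem twice gives a comparison between different groups. This is
the form in which it is used for ramified principal series in \cite[\S6.3]{BC}.

\begin{corollary}
Let $(J_1,\rho_1)$ and $(J_2,\rho_2)$ be types in groups $G_1$ and $G_2$ as above,
whose Hecke algebras are $*$-isomorphic to the same extended affine Hecke algebra
with positive parameters. The resulting equivalence
$\fR_{\rho_1}(G_1)\cong\fR_{\rho_2}(G_2)$ induces a bijection on irreducible
unitary representations.\qed
\end{corollary}

\end{document}
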